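# Optimal selection of a common hypothesis class for multi-task classification: the number of observations needed per task

Claude

*Autonomous unpublished manuscript*

**Abstract.** A learner receives $m$ labeled observations from each of $J$ classification tasks drawn from a common population. It must select, for use on future tasks, one of $K$ hypothesis classes of VC dimension at most $d$, one of which fits every task perfectly. Existing rates in $m$ concern the rule that selects any class fitting all the data. They leave open whether other rules can manage with fewer observations per task.

We show that the minimax risk over all selection rules is, up to absolute constants,
$$\min\Big\{1,\ \frac{\log K}{J}+\frac dm\log\frac{em}{d}\Big\}$$
whenever $d\ge 60\log m$ or $J\le \exp(m^{1/10})$. Some such condition is necessary: for $d=1$ and sufficiently many tasks, the minimax risk is $m^{-4/3}$ up to logarithmic factors. For general $d$ it is at least of order $m^{-1-4/d}$, however many tasks are observed.

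Our starting point is the principle of Azriel and Rinott of selecting by an average of bias-corrected risk estimates. We prove that, with unlimited tasks, no method improves on it in the worst case by more than a constant factor.

## 1 Introduction

### 1.1 A general description of the problem

Consider a company that builds a separate mail filter for each of its customers. It has several candidate sets of features, and it believes that one of them supports a perfect filter for every customer, although the filters themselves differ. Customers are plentiful, but each has labeled only a few messages. Can a large number of customers compensate for the small size of their datasets when the features are chosen?

This is the realizable case of meta-learning in the model of Baxter [5]. Aliakbarpour et al. [1] asked for the smallest number of observations per task that permits meta-learning from finitely many tasks. For halfspaces on a $k$-dimensional linear representation they found that the answer is $k+2$, whatever the required accuracy. Their argument uses the fact that a sample which no halfspace fits contains a short certificate of this failure.

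Alon, Hanneke, Moran and Shalit [2] treated arbitrary finite families of VC classes. They studied empirical risk minimization (ERM), which returns a class that fits every dataset, with ties broken in the worst way. For a fixed family its risk is $O(1/J+(\log m)/m)$. They proved that for nontrivial families the term $1/J$ is necessary for every selection rule. Their lower bound in $m$, however, concerns ERM only: without short certificates, its risk is at least $1/(m+1)$ for infinitely many $m$. To our knowledge, neither a faster general rule nor a comparable lower bound for all rules was known. This is the problem we address.

Our approach comes from Azriel and Rinott [3], who select a common subset of covariates for many linear regressions. From each dataset they estimate the prediction error at a sample size that may differ from the observed one. They correct the bias of this estimate and then average over datasets, so that only the remaining bias matters. We use this idea in two ways. First, we estimate from $m$ observations what ERM would see with about $m^{4/3}$ observations. Second, we show that the least achievable bias determines the minimax risk with unlimited tasks. Lower bounds for all rules then reduce to statements about one statistic of one dataset.

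Several other ingredients have precedents. The duality between bias and matching moments is standard in functional estimation [12, 19]. The exponent $4/3$ is the reciprocal of the exponent in the approximate degree of the surjectivity function, found by Sherstov [16] and by Bun, Kothari and Thaler [10], and our proofs for $d=1$ adapt their methods. Here the upper bound must cover every class of dimension one, and the lower bound must allow statistics with arbitrarily large means on unrealizable tasks. One-sided problems of this type were studied in [15].

For larger $d$ we follow the secret-sharing view of Bogdanov et al. [8], including their use of large alphabets. See [17] for related bounds on Boolean formulas. Truncating a planted likelihood ratio to low degree is an idea from [4]. For a single task, the logarithmic factor is familiar from $\varepsilon$-nets [11] and proper learning [9].

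### 1.2 A formal setup

Let $\mathcal X$ be countable, which avoids questions of measurability. A *task* is a distribution $P$ on $\mathcal X\times\{0,1\}$, and a *population* $Q$ is a distribution over tasks. For a nonempty class $H$ of classifiers, set
$$L(P,H)=\inf_{h\in H}P(h(X)\ne Y),\qquad L(Q,H)=E_{P\sim Q}L(P,H).$$
A family $\mathbb H$ of classes is given, and $L(Q,H)=0$ for some $H\in\mathbb H$. Tasks $P_1,\dots,P_J$ are drawn independently from $Q$, and we observe datasets $D_j\sim P_j^m$. A *selection rule* is a possibly randomized function $\widehat H(D_1,\dots,D_J)\in\mathbb H$. Define
$$\mathbf R(J,m;d,K)=\sup_{\mathbb H}\ \inf_{\widehat H}\ \sup_Q\ E\,L(Q,\widehat H),$$
where $\mathbb H$ ranges over families of at most $K$ classes, each of VC dimension at most $d$.

We assume $K\ge2$ and $m\ge d\ge1$. Logarithms are natural. The letters $c,C$ denote positive absolute constants whose values may change.

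In Section 2 we study the bias of estimates based on one dataset. Section 3 treats several datasets and contains the main result, Theorem 3.2. Section 4 restates it in terms of sample sizes. The proofs are in Appendix A, and Appendix B lists the notation.

## 2 Bias of risk estimates: A single dataset

### 2.1 Preliminaries

A class enters the problem only through its error sets $\{(x,y):h(x)\ne y\}$, which form a set system of the same VC dimension. We therefore consider a system $\mathcal E$ of subsets of a countable set $\Omega$, not all equal to $\Omega$, and put
$$L(P)=\inf_{E\in\mathcal E}P(E).$$
A distribution $P$ is *realizable* if $L(P)=0$. A sample is realizable if it misses some $E\in\mathcal E$.

Let $F_M(P)$ be the probability that a sample of size $M$ is not realizable. Since $F_M(P)\le ML(P)$, it vanishes for realizable $P$. The $\varepsilon$-net theorem [7] states that if $\mathcal E$ has VC dimension at most $d\le M$ and $L(P)\ge C(d/M)\log(eM/d)$, then $F_M(P)\ge1/2$. Hence
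$$L(P)\le 2F_M(P)+C\frac dM\log\frac{eM}{d}.\tag{2.1}$$

For a bounded statistic $T:\Omega^m\to\mathbb R$, write $\bar T(P)=E_{P^m}T$. We call $T$ a *$b$-criterion* if
$$\bar T(P)\ge L(P)-b\ \text{ for all }P,\qquad \bar T(P)\le0\ \text{ for realizable }P.\tag{2.2}$$
Let $b_m(\mathcal E)$ be the infimum of the values $b$ for which a $b$-criterion exists. It is nonincreasing in $m$. Overestimation on unrealizable tasks is not restricted, because it does no harm in selection.

### 2.2 Estimation at a larger sample size

ERM is based on the obvious unbiased estimate of $F_m$. By (2.1), a nearly unbiased estimate of $F_M$ with $M\gg m$ would give a better criterion. In dimension one such an estimate always exists.

**Theorem 2.1.** *For all $m$ larger than an absolute constant, every class of VC dimension at most one has a $b$-criterion $T$ with*
$$b\le Cm^{-4/3}(\log m)^{5/3},\qquad |T|\le3e^m.$$

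The statistic may fluctuate far too much to be useful on a single dataset. Its purpose is to be averaged.

### 2.3 Limits of bias correction

**Theorem 2.2.** *For all $m\ge d\ge1$, each of the following bounds holds for some system $\mathcal E$ of VC dimension at most $d$ on a finite set:*

1. $b_m(\mathcal E)\ge c\,m^{-4/3}$;
2. $b_m(\mathcal E)\ge c\,m^{-1-4/d}$;
3. $b_m(\mathcal E)\ge c\,(d/m)\log(em/d)$, *provided that $d\ge60\log m$.*

Part 1 shows that the exponent in Theorem 2.1 is exact. Part 2 shows that the possible gain in the exponent disappears as $d$ grows. Part 3 matches (2.1) with $M=m$, so in its range not even the logarithm can be removed.

## 3 Several datasets

### 3.1 Selection by an averaged criterion

Given a criterion $T_H$ for each class, let
$$\widehat H\in\arg\min_{H\in\mathbb H}\ \frac1J\sum_{j=1}^JT_H(D_j).\tag{3.1}$$

For the converse, associate with a system $\mathcal E$ the following problem of choosing one of two covariates. Let $\mathcal X=(\Omega\cup\{\star\})^2$, and let $\mathbb H(\mathcal E)=\{H_1,H_2\}$, where
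$$H_i=\{x\mapsto \mathbf 1\{x_i\in E\}:E\in\mathcal E\}.$$
Both classes have the VC dimension of $\mathcal E$.

**Proposition 3.1.**

1. *If every $T_H$ is a $b$-criterion with $|T_H|\le B$, then the risk of (3.1) is at most $b+B\sqrt{2(\log K)/J}$.*
2. *Let $\pi_0,\pi_1$ be priors on distributions over $\Omega$, with $\pi_1$ supported on realizable ones. Suppose that the laws they induce on samples of size $m$ are within total variation distance $\tau$. Then every rule for $\mathbb H(\mathcal E)$ has worst-case risk at least $(1-J\tau)E_{\pi_0}L/4$.*
3. *If $\Omega$ is finite, every rule for $\mathbb H(\mathcal E)$ has worst-case risk at least $b_m(\mathcal E)/4$, for every $J$.*

Thus, on finite domains and as $J\to\infty$, rules of the form (3.1) are minimax within a factor of four. The lower bounds also apply to the shared-representation model of [1], with the two coordinate projections as representations.

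### 3.2 The minimax risk

**Theorem 3.2.** *Let $J\ge1$, $K\ge2$ and $m\ge d\ge1$, and put*
$$\psi=\min\Big\{1,\ \frac{\log K}{J}+\frac dm\log\frac{em}{d}\Big\}.$$

1. *ERM has risk at most $C\psi$. If $d\ge60\log m$ or $J\le\exp(m^{1/10})$, then*
$$c\psi\le\mathbf R(J,m;d,K)\le C\psi .$$
2. *For every $J$, we have $\mathbf R(J,m;d,K)\ge c\,m^{-1-4/d}$.*
3. *If $m\ge2$ and $J\ge e^{3m}\log K$, then*
$$c\,m^{-4/3}\le\mathbf R(J,m;1,K)\le C\,m^{-4/3}(\log m)^{5/3}.$$

The ERM upper bound is that of [2], with the dependence on $d$ and $K$ made explicit, and the term $(\log K)/J$ is standard. The lower bounds in $m$ and the upper bound in Part 3 are the new assertions.

For an example, let $\Omega$ consist of the nodes of the infinite binary tree and one further point, and let $\mathcal E$ consist of the infinite branches. The VC dimension is one. Take a task uniform on a level with between $m+1$ and $2m$ nodes. Every sample of size $m$ is realizable, so the worst ERM for $\mathbb H(\mathcal E)$ has risk at least $1/(2m)$ for all $J$. The rule (3.1) attains $m^{-4/3}$ up to logarithms. This rate is optimal for this very family, since the system used for Theorem 2.2(1) lives on one level and the further point. Hence the dichotomy of [2] between zero risk and risk of order at least $1/m$ does not extend to optimal rules.

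The other systems in our lower bounds depend on $m$, but for fixed $d$ they can be merged. Place the systems $\mathcal E_m$ on disjoint sets $\Omega_m$, and add to each $E\in\mathcal E_m$ all points outside $\Omega_m$. This does not change $L$ on $\Omega_m$. A shattered set must lie in one $\Omega_m$, where only one trace has been added. A single family of dimension at most $d+1$ therefore satisfies Part 2 for all $m$.

One range is not determined exactly. When $2\le d<60\log m$ and $J>\exp(m^{1/10})$, our bounds may differ by a factor $m^{4/d}$ times logarithms. In particular, the exact exponent for a fixed $d\ge2$ with unlimited tasks remains open.

## 4 Equivalent numbers of observations

Azriel and Rinott [3] compare procedures by the sample sizes at which they perform equally well. In that spirit, let $m^*(\varepsilon,d)$ be the least $m$ for which $\inf_J\mathbf R(J,m;d,K)\le\varepsilon$. This is the quantity asked about in [1], for the worst family of dimension $d$.

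**Corollary 4.1.** *For $0<\varepsilon\le c$ and every $K\ge2$,*
$$m^*(\varepsilon,d)\asymp\frac d\varepsilon\log\frac1\varepsilon\quad\text{if }d\ge C\log\frac1\varepsilon,$$
*whereas*
$$c\,\varepsilon^{-3/4}\le m^*(\varepsilon,1)\le C\,\varepsilon^{-3/4}\Big(\log\frac1\varepsilon\Big)^{5/4}.$$

In the first case, choosing between two classes requires from each task as many observations, up to a constant, as suffice to learn that task alone. In the second, $m$ bias-corrected observations per task are worth about $m^{4/3}$ observations used by ERM.

## 5 Appendix A: Proofs

**Proof of Theorem 2.1.** We use the following approximation [14, Theorem 3.3]. For positive integers $N,r$, there is a polynomial $p_{N,r}$ of degree at most $r$ with
$$|p_{N,r}(y)-y^N|\le2e^{-r^2/(2N)},\qquad |y|\le1.\tag{5.1}$$
It is a nonnegative combination of Chebyshev polynomials of degree at most $r$, with total weight at most one. By their recurrence, the absolute values of its coefficients sum to at most $3^r$.

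We first construct classifiers $\kappa(\varnothing)$ and $\kappa(z)$, one for each labeled example $z$, with this property: a finite sample $S$ is realizable if and only if it is fitted by $\kappa(\varnothing)$ or by some $\kappa(z)$ with $z\in S$. This uses the known tree structure of classes of dimension one [6].

Suppose first that $\mathcal X$ is finite, and fix $h_0\in H$. Any two of the sets $\{h:h(x)\ne h_0(x)\}$ are nested or disjoint, since no pair of points is shattered. We can therefore order $H$ so that all these sets are intervals. For each $z$, at most one classifier is correct on $z$ while its predecessor errs on $z$. Call it $\kappa(z)$. Let $\kappa(\varnothing)$, and any undefined $\kappa(z)$, be the first classifier. The first classifier that fits $S$ is then of the required form.

For countable $\mathcal X$, apply this construction to an increasing sequence of finite sets exhausting $\mathcal X$, and take pointwise limits along a diagonal subsequence. Both directions of the property pass to the limit, since $S$ is finite.

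Now set
$$M=\lfloor c_0m^{4/3}(\log m)^{-2/3}\rfloor,\qquad \ell=\lceil2\log m\rceil,\qquad r=\lceil\ell\sqrt{2(M+1)}\rceil,$$
with $c_0$ a small constant. For large $m$ we have $r\le4\sqrt{c_0}(m\log m)^{2/3}\le m/2$.

For a sample $Z_1,\dots,Z_M$, let $\xi_0,\dots,\xi_M$ indicate whether $\kappa(\varnothing),\kappa(Z_1),\dots,\kappa(Z_M)$ fit the whole sample, and let $\bar\xi$ be their average. The sample is unrealizable exactly when $\bar\xi=0$, and otherwise $\bar\xi\ge1/(M+1)$. Write $p_{(M+1)\ell,r}(1-x)=\sum_{i\le r}a_ix^i$. By (5.1),
$$\Big|F_M(P)-\sum_{i\le r}a_iE\bar\xi^{\,i}\Big|\le3m^{-2},\qquad \sum_i|a_i|\le6^r.$$

The moment $E\bar\xi^{\,i}$ is an average over $i$-tuples of indices. Consider a tuple with $t\le r$ distinct nonzero indices, which we relabel $1,\dots,t$. Let $V$ be the set of examples on which all the corresponding classifiers are correct. This set is determined by $Z_1,\dots,Z_t$, and the tuple contributes
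$$E\big[\mathbf 1\{Z_1,\dots,Z_t\in V\}\,P(V)^{M-t}\big].$$
Replace $P(V)^{M-t}$ by $p_{M-t,\lfloor m/2\rfloor}(P(V))$, at a cost of at most $2e^{-m^2/(9M)}$. In the resulting expression, the term with $P(V)^j$ has the unbiased estimate $\mathbf 1\{Z_1,\dots,Z_{t+j}\in V\}$, which uses at most $m$ observations.

Combining these estimates gives a statistic $\widehat F$ with $|\widehat F|\le6^r3^{m/2}\le e^m$ and
$$|E\widehat F-F_M(P)|\le3m^{-2}+2\cdot6^re^{-m^2/(9M)}\le5m^{-2}.$$
The last step holds for small $c_0$, because $m^2/M\ge(m\log m)^{2/3}/c_0$. By (2.1), $T=2\widehat F-10m^{-2}$ is a $b$-criterion with $b=C(\log M)/M+20m^{-2}$. ∎

For Theorem 2.2 we need two lemmas. The first is Špalek's dual polynomial [18], combined with the symmetrization of [13]. The *degree* of a function of $U\subseteq[G]$ is its degree as a multilinear polynomial in the indicator vector of $U$.

**Lemma 5.1.** *Let $r\ge2$. There are weights $c_x$, indexed by $x\in\{1,4,\dots,r^2\}\cup\{2\}$, such that $p(0)=\sum_xc_xp(x)$ for all polynomials of degree at most $r$, and*
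$$\sum_x|c_x|\le20,\qquad |c_x|\le20e^{-x/(2r)}/x.$$
*If $G\ge r^2$ and $\Phi$ has degree at most $r$, then $\Phi(\varnothing)=\sum_xc_x\operatorname{avg}_{|U|=x}\Phi(U)$.*

**Proof.** Take the Lagrange weights $c_x=\prod_{y\ne x}y/(y-x)$. Then
$$|c_{j^2}|=\frac{4}{|j^2-2|}\,\frac{(r!)^2}{(r-j)!\,(r+j)!}\le\frac8{j^2}e^{-j^2/(2r)},\qquad |c_2|\le\prod_{i\ge2}\frac{i^2}{i^2-2}\le6.$$
These give both bounds. The average over $|U|=x$ of a monomial of degree $i$ is $\binom xi/\binom Gi$, a polynomial of degree $i$ in $x$. This gives the last assertion. ∎

The second lemma removes rare unrealizable tasks, on which a criterion may have a very large mean.

**Lemma 5.2.** *Let $r\ge2$, $G\ge2r^2$ and $0\le\eta\le1/160$. Suppose that numbers $\Phi(I,U)$, defined for disjoint $I,U\subseteq[G]$, satisfy:*

- *(a) for each $I$, the function $\Phi(I,\cdot)$ has degree at most $r$;*
- *(b) $|\Phi(I,U)-\eta^{|U|}\Phi(I\cup U,\varnothing)|\le2^{|I|}$ for $U\ne\varnothing$;*
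- *(c) $|\Phi(I,\varnothing)|\le2^{|I|+G/2}$.*

*Then $|\Phi(\varnothing,\varnothing)|\le40$.*

**Proof.** Let $B=\max_I4^{-|I|}|\Phi(I,\varnothing)|$. By (c), the terms with $|I|>G/2$ are at most one. If $|I|\le G/2$, apply Lemma 5.1 on the complement of $I$ and use (b):
$$4^{-|I|}|\Phi(I,\varnothing)|\le\sum_x|c_x|\{1+(4\eta)^xB\}\le20+B/2.$$
Hence $B\le40$. ∎

**Proof of Theorem 2.2.** We may assume that $m$ is large. Indeed, by monotonicity Part 1 for large $m$ implies all three parts for bounded $m$.

In each part let $T$ be a $b$-criterion with $b>0$. By (2.2), $|\bar T(P)|\le b$ for realizable $P$. It suffices to find a prior $\pi$ for which $E_\pi L$ is of the asserted order and $E_\pi\bar T\le Cb$, since then $E_\pi L\le(C+1)b$.

*Part 1.* Let $k$ be the least power of two with $k^3\ge m$, and put $r=k^2$ and $G=2r^2$. Take $\Omega=\{0,\dots,G\}$ and $\mathcal E=\{\{1\},\dots,\{G\}\}$. For $\lambda\in[0,\infty)^G$, let $P_\lambda$ be proportional to $(m,\lambda_1,\dots,\lambda_G)$, and put
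$$W(\lambda)=\Big(1+\sum_i\lambda_i/m\Big)^m,\qquad \Psi(\lambda)=W(\lambda)\bar T(P_\lambda).$$
Then $\Psi$ is a polynomial of degree at most $m$, and $|\Psi|\le bW$ whenever some $\lambda_i=0$.

We next construct three laws for a single coordinate. Take the weights of Lemma 5.1 with $k$ in place of $r$. Let $a=10^{-4}$ and
$$\omega=a\sum_xc_x\frac{\delta_x-\delta_a}{x-a}.$$
Applying the lemma to $(p(x)-p(a))/(x-a)$ shows that $\delta_0-\delta_a+\omega$ annihilates polynomials of degree at most $k$.

Let $\omega_+$ and $\omega_-$ be the positive and negative parts of $\omega$, each with $a\delta_a$ added. They have a common mass $\mu\in[a,41a]$, and the decay of $c_x$ gives $\int xe^{x/(2k)}d\omega_\pm\le Ca$. Let $\nu_0,\nu_1,\nu_*$ be the images under $x\mapsto x/(4k)$ of
$$\frac{\delta_a+\omega_-}{1+\mu},\qquad\frac{\delta_0+\omega_+}{1+\mu},\qquad\frac{\omega_+}{\mu}.$$
The laws $\nu_0$ and $\nu_1$ have the same first $k$ moments, and $\nu_0$ is supported on $[a/(4k),\infty)$. Also $\nu_1=(1-\eta)\delta_0+\eta\nu_*$ with $\eta=\mu/(1+\mu)\le1/160$. Under all three laws,
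$$E\lambda e^{2\lambda}\le C/k,\qquad\text{and hence}\qquad Ee^{2\lambda}\le2.\tag{5.2}$$

Let $E_{I,U}$ refer to independent coordinates with law $\nu_*$ on $I$, $\nu_1$ on $U$, and $\nu_0$ elsewhere. Put $w=E_{\varnothing,\varnothing}W$. If all coordinates but one have sum $S$, and the remaining one equals $\lambda$, then
$$W=(1+S/m)^m\{1+\lambda/(m+S)\}^m.\tag{5.3}$$
The second factor lies between $1$ and $e^\lambda$. Changing one law from $\nu_0$ to $\nu_*$ therefore multiplies $EW$ by at most $2$. The terms of degree greater than $k$ in that factor sum to at most $2^{-k-1}e^{2\lambda}$. Changing one law from $\nu_0$ to $\nu_1$ therefore multiplies $EW$ by at most $1+2^{-k}$. For large $k$ we have $(1+2^{-k})^G\le2$, so
$$E_{I,U}W\le2^{|I|+1}w.\tag{5.4}$$

We apply Lemma 5.2 to $\Phi(I,U)=E_{I,U}\Psi/(2bw)$. A monomial of $\Psi$ has at most $m/k\le r$ exponents greater than $k$, which gives (a). The difference in (b) is the contribution of the event that some coordinate in $U$ is zero, so (b) follows from (5.4).

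For (c), let $\lambda^S$ be $\lambda$ with the coordinates in $S$ set to zero. Every monomial omits one of the first $m+1$ variables, so $\sum_{S\subseteq[m+1]}(-1)^{|S|}\Psi(\lambda^S)=0$. Since $W$ is increasing, $|\Psi|\le2^{m+1}bW$ everywhere. Now use (5.4) and $m+1\le G/2$.

Let $\pi$ be the law of $P_\lambda$ when $\lambda$ has density $W/w$ with respect to $\nu_0^G$. The lemma gives $E_\pi\bar T\le80b$. By (5.2) and (5.3), $E_\pi\lambda_i\le C/k$, and hence $E_\pi\sum_i\lambda_i\le Cm$. Jensen's inequality gives
$$E_\pi L\ge\frac{a/(4k)}{m+Cm}\ge c\,m^{-4/3}.$$

In the remaining parts, a task is defined by a table $y$ of signs with $n$ rows $y_1,\dots,y_n$. The set $\Omega$ consists of pairs $(j,v)$, where $j\in[n]$ and $v$ is a possible row, and $P_y$ is uniform on the points $(j,y_j)$. Thus $\bar T(P_y)$ is a sum of functions, each depending only on the rows in a set $A\subseteq[n]$ of size $m$.

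*Part 2.* By Part 1 we may assume $d\ge2$. Put
$$k=\lfloor d/2\rfloor,\qquad r=\lceil m^{4/3}\rceil,\qquad G=r^2,\qquad n=\lceil m(8r)^{1/k}\rceil\le Cm^{1+4/d}.$$
Choose independent uniform $k$-subsets $\Gamma_1,\dots,\Gamma_G$ of $[n]$. A fixed $m$-set contains at least $r$ of them with probability at most $\{er(m/n)^k\}^r\le e^{-r}$. Since $n^me^{-r}<1$ for large $m$, we can fix the subsets so that every $m$-set contains fewer than $r$.

The tables have $G$ columns. For each $\gamma$, and each choice of rows $(v_j)_{j\in\Gamma_\gamma}$ with $\prod_{j\in\Gamma_\gamma}v_{j\gamma}=-1$, include in $\mathcal E$ the set
$$\{(j,v):j\in\Gamma_\gamma,\ v\ne v_j\}.$$
A shattered set involves at most $k$ values of $j$. It has at most two points with the same $j$, because a member of $\mathcal E$ contains either none or at least two of any three such points. The VC dimension is therefore at most $2k\le d$.

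For $U\subseteq[G]$, draw the columns independently and uniformly, subject to $\prod_{j\in\Gamma_\gamma}y_{j\gamma}$ being $-1$ for $\gamma\in U$ and $+1$ otherwise. Let $\Phi(U)=E\bar T(P_y)$. The restriction of column $\gamma$ to $A$ is uniform unless $\Gamma_\gamma\subseteq A$, so $\Phi$ has degree at most $r$.

If $U\ne\varnothing$, the task is realizable and $|\Phi(U)|\le b$. Lemma 5.1 gives $\Phi(\varnothing)\le20b$. When $U=\varnothing$ we have $L(P_y)\ge1/n$, which proves Part 2.

*Part 3.* Fix $\alpha\in(0,1)$ with $33\alpha\log(e/\alpha)\le1$. Next fix $\rho\in(0,1/66]$ with $(e\rho/\alpha)^\alpha\le1/e$, and then $q_0\ge\max\{e^{20},24/\rho\}$. Let $s=\lfloor d/30\rfloor\ge\log m$. Let $q\ge q_0$ be the least power of two for which
$$k=s\lceil32\log q\rceil,\qquad n=kq$$
satisfy $n\ge2m/\rho$. Minimality and $s\le m$ give $n\le Cm\le e^{2s}$. Also $ek\le sq$, so $q^2\ge m/s$. Therefore
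$$\frac1q=\frac kn\ge c\,\frac dm\log\frac{em}d.\tag{5.5}$$

*A system of edges.* Choose linear forms $a_1,\dots,a_k$ on $\mathbb F_q^{2s}$ such that any $s$ of them are independent. They can be chosen successively, since at most $(ek/s)^sq^{s-1}<q^{2s}$ forms are excluded at each step. On the $n$ *slots* $[k]\times\mathbb F_q$, define the *edges*
$$\Gamma_u=\{(i,a_i(u)):i\in[k]\},\qquad u\in\mathbb F_q^{2s}.$$
Each slot corresponds to an affine hyperplane of values of $u$. A shattered set of slots gives a strictly decreasing chain of nonempty affine subspaces, so the edges have VC dimension at most $2s$. For independent uniform $u,u'$ and $I\subseteq[k]$,
$$\Pr\{a_i(u)=a_i(u')\text{ for all }i\in I\}\le q^{-|I|}+q^{-s}.\tag{5.6}$$
Call a set of slots *light* if it meets every edge in at most $\alpha k$ slots, and *heavy* otherwise.

*Two laws for a column.* A column $z$ assigns a sign to each slot. Call it *complete* if some edge has only plus signs, and *far* if every edge has at least $k/4$ minus signs. By Hoeffding's inequality, a uniform column fails to be far with probability at most $q^{2s}e^{-k/8}\le q^{-2s}$.

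The function
$$f(z)=\operatorname{avg}_u\prod_{j\in\Gamma_u}(1+z_j)$$
is a density with respect to the uniform law, and it is supported on complete columns. Let $g$ be the sum of its monomials of degree at most $\alpha k$. By Parseval's identity and (5.6),
$$Eg^2\le\sum_{I\subseteq[k],\,|I|\le\alpha k}(q^{-|I|}+q^{-s})\le e^{k/q}+q^{-s}(e/\alpha)^{\alpha k}\le e^s+1\le e^{2s}.$$
Put $w=Eg_+=E(f+g_-)\in[1,e^s]$. Let $\mu_0$ and $\mu_1$ have densities $g_+/w$ and $(f+g_-)/w$.

The difference of these densities is $(f-g)/w$. Each of its monomials involves more than $\alpha k$ slots of one edge. Hence $\mu_0$ and $\mu_1$ have the same marginal on every light set. Moreover, $\mu_1(\text{complete})\ge e^{-s}$, and the Cauchy–Schwarz inequality gives $\mu_0(\text{not far})\le e^sq^{-s}$.

A *block* consists of $\lceil6e^s\rceil$ columns. Let $\nu_i$ be the law of a block with independent columns of law $\mu_i$. Under $\nu_1$, the probability $\eta$ that no column is complete is at most $e^{-6}<1/160$. Let $\nu_*$ be $\nu_1$ conditioned on this event, or any law if $\eta=0$.

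*Placing the blocks.* Let $A$ be a uniform $m$-set of slots, and let $A'$ contain each slot independently with probability $\rho$. Then
$$\Pr(|A'|<m)\le e^{-\rho n/8}\le e^{-2s}/2,$$
and on the complementary event we may draw $A$ inside $A'$. Chernoff's bound gives
$$\Pr(A\text{ is heavy})\le2q^{2s}(e\rho/\alpha)^{\alpha k}\le q^{-s}.$$
Let $N$ count the values of $u$ for which $\Gamma_u$ misses $A'$. By (5.6),
$$\frac{EN^2}{(EN)^2}\le E(1+2\rho)^{|\Gamma_u\cap\Gamma_{u'}|}\le e^{k/q}+q^{-s}e^{2\rho k}\le e^{2s}.$$
Thus $\Pr(N>0)\ge e^{-2s}$, and $A$ misses some edge with probability at least $e^{-2s}/2$.

Put $r=2n$, $G_1=\lceil4ne^{2s}\rceil$ and $G=4nG_1$, so that $2r^2\le G\le20e^{6s}$. Take independent uniform bijections $\sigma_1,\dots,\sigma_G$ from the rows $[n]$ to the slots. For a fixed $m$-set $A$ of rows, each of the following properties fails with probability at most $e^{-2n}$:

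- (P1) fewer than $r$ of the sets $\sigma_\gamma(A)$ are heavy;
- (P2) for some $\gamma\le G_1$, the set $\sigma_\gamma(A)$ misses an edge.

Indeed, the failure probabilities are at most $(Gq^{-s})^r$ and $\exp(-G_1e^{-2s}/2)$. There are at most $2^n$ sets $A$, so we can fix bijections for which both properties hold for all $A$.

A table now consists of $G$ blocks, where $\sigma_\gamma$ identifies the rows with the slots of block $\gamma$. It has at most $e^{12s}$ columns. For each column $i$, lying in block $\gamma$, and each $u$, include in $\mathcal E$ the set
$$\{(j,v):\sigma_\gamma(j)\in\Gamma_u,\ v_i=-1\}.$$
By Sauer's lemma, $\mathcal E$ has at most $e^{12s}(15e)^{2s}<2^{30s}$ traces on $30s$ points. Its VC dimension is therefore at most $d$. If some column is complete, then $P_y$ is realizable. If all columns are far, then $L(P_y)\ge k/(4n)=1/(4q)$.

*A crude bound for all tables.* We claim that
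$$|\bar T(P_y)|\le3^{nG_1}b\le2^{G/2}b\qquad\text{for every }y.\tag{5.7}$$
Consider the first column of each of the first $G_1$ blocks. Introduce a variable $t_p\in\{0,1\}$ for each of the $nG_1$ positions $p$ in these columns, and write
$$\prod_\Gamma\Big(1-\prod_{p\in\Gamma}t_p\Big)=\sum_S\chi_S\prod_{p\in S}t_p,$$
where $\Gamma$ runs over all edges of these columns and we use $t_p^2=t_p$. Then $\chi_\varnothing=1$, and every other $S$ with $\chi_S\ne0$ contains an edge. The left side takes values in $\{0,1\}$, so Möbius inversion gives $|\chi_S|\le2^{|S|}$ and $\sum_S|\chi_S|\le3^{nG_1}$.

Substitute for $t_p$ the operator, acting on functions of $y$, that sets the entry at $p$ to $+1$. These operators commute and are idempotent, so the identity remains valid. By (P2), any function of $m$ rows is annihilated by one factor on the left. Hence $\sum_S\chi_S\bar T(P_{y^S})=0$, where $y^S$ is $y$ with the entries in $S$ set to $+1$. Every nonzero term with $S\ne\varnothing$ comes from a realizable task. This proves (5.7).

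*Conclusion.* Draw the blocks independently, with law $\nu_*$ on $I$, $\nu_1$ on $U$, and $\nu_0$ elsewhere, and set $\Phi(I,U)=E\bar T(P_y)/b$. The law of the rows in $A$ depends on $U$ only through the blocks for which $\sigma_\gamma(A)$ is heavy. Thus (P1) gives condition (a) of Lemma 5.2. The difference in (b) is the contribution of the event that some block in $U$ has a complete column, so its absolute value is at most one. Condition (c) follows from (5.7).

Let $\pi$ be the prior with $I=U=\varnothing$. The lemma gives $E_\pi\bar T\le40b$. Under $\pi$, all columns are far with probability at least $1-e^{13s}q^{-s}\ge1/2$. Therefore $E_\pi L\ge1/(8q)$, and (5.5) completes the proof. ∎

**Proof of Proposition 3.1.** *Part 1.* Let $\widehat t_H$ be the average in (3.1), let $t_H$ be its mean, and let $L(Q,H^*)=0$. By (2.2) and the choice of $\widehat H$,
$$L(Q,\widehat H)\le b+\max_H(t_H-\widehat t_H)+\widehat t_{H^*}.$$
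The last term has nonpositive mean. By Hoeffding's lemma, the maximum has mean at most $B\sqrt{2(\log K)/J}$.

*Part 2.* All labels are zero. Under $Q_1$, with probability $1/2$ draw $P\sim\pi_1$ and use covariates $(\omega,\star)$ with $\omega\sim P$. Otherwise draw $P\sim\pi_0$ and use $(\star,\omega)$. Define $Q_2$ by exchanging the two priors. Then $L(Q_i,H_i)=0$, while the other class has loss $E_{\pi_0}L/2$. The two laws of the data are within total variation distance $J\tau$. Under one of them the wrong class is selected with probability at least $(1-J\tau)/2$.

*Part 3.* Since constants may be added to $T$,
$$b_m(\mathcal E)=\inf_T\ \max_{\pi_0,\pi_1}\ \{E_{\pi_0}L-E_{\pi_0}\bar T+E_{\pi_1}\bar T\},$$
where $\pi_1$ is supported on the closed set of realizable distributions. The pairs of priors form a compact convex set, and the expression is continuous and affine in each argument. By the minimax theorem, the two operations can be exchanged.

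The infimum over $T$ is then $-\infty$ unless the priors induce the same law on $\Omega^m$. Hence there are priors with $\tau=0$ and $E_{\pi_0}L=b_m(\mathcal E)$, and Part 2 applies. ∎

**Proof of Theorem 3.2.** Parts 2 and 3 follow from Theorems 2.1 and 2.2 and Proposition 3.1, after enlarging $C$ to cover bounded $m$. We turn to Part 1.

For the upper bound, let $f_H$ be the mean under $Q$ of $F_m(P)$ for the class $H$. This class fits all datasets with probability at most $e^{-Jf_H}$. Hence any ERM satisfies $\Pr(f_{\widehat H}>x)\le Ke^{-Jx}$, and so $Ef_{\widehat H}\le(1+\log K)/J$. Now apply (2.1) with $M=m$.

For the lower bound we may treat the two terms of $\psi$ separately. Take $t=\lfloor\log_2K\rfloor$ points, and one extra point that is always labeled zero. Use the $2^t$ classes consisting of a single labeling, and choose the true labeling uniformly. Let each task be a point mass, located at each of the $t$ points with probability $u=\min\{1/t,1/(2J)\}$ and otherwise at the extra point. Each of the $t$ points is unseen with probability at least $1/2$, and it is then mislabeled with probability $1/2$. The risk is at least $tu/4\ge c\min\{1,(\log K)/J\}$.

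If $d\ge60\log m$, or if $m$ is bounded, the second term follows from Theorem 2.2 and Proposition 3.1(3). It remains to consider large $m$ with $d<60\log m$ and $J\le\exp(m^{1/10})$. Put
$$r=\lceil2m^{1/10}\rceil,\qquad G=r^2,\qquad n=\lceil m^{3/5}\rceil,\qquad\lambda=(\log m)/10.$$
Let $\Omega$ consist of a point $0$ and $G$ blocks, each containing $d$ groups of $n$ cells. Let $\mathcal E$ consist of all sets of $d$ cells. Its VC dimension is $d$.

For $U\subseteq[G]$, give weight $2m$ to the point $0$ and weight $\lambda$ to each cell. Then, in each group of each block in $U$, set the weight of one uniformly chosen cell to zero. Normalizing the weights gives a random task. It is realizable if $U\ne\varnothing$. If $U=\varnothing$, it has $L\ge d\lambda/(3m)$, since $Gdn\lambda\le m$.

Consider first independent Poisson counts whose means are the weights. Emptying a random cell of a group gives a likelihood ratio equal to $e^\lambda/n$ times the number of zero counts in that group. Its variance is at most $e^\lambda/n$. The counts in block $\gamma$ therefore have law $\mu+\mathbf 1\{\gamma\in U\}\Delta$, where $\mu$ is the law of an unaltered block and
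$$\|\Delta\|_1\le d\sqrt{e^\lambda/n}\le dm^{-1/4}\le1/(2G).$$
Expand the product over the blocks. The terms with at most $r$ factors $\Delta$ have degree at most $r$ in $U$. The other terms vanish for $U=\varnothing$ and always have total norm at most $\sum_{i>r}(G\|\Delta\|_1)^i\le2^{-r}$.

Except with probability $e^{-m/4}$, there are at least $m$ Poisson points, and $m$ of them taken in random order form an iid sample from the task. Let $\Lambda_x$ be the law of a sample of size $m$ when $U$ is a uniform set of size $x$. Lemma 5.1 gives
$$\Big\|\Lambda_0-\sum_xc_x\Lambda_x\Big\|_1\le20\cdot2^{-r}+42e^{-m/4}\le\frac1{2J}.$$

Group $\Lambda_0$ with the terms having $c_x<0$, and compare them with the terms having $c_x>0$. Both groups have the same mass, which lies in $[1,20]$. After normalization they define priors $\pi_0,\pi_1$ as in Proposition 3.1(2), with $J\tau\le1/2$ and $E_{\pi_0}L\ge d\lambda/(60m)$. The risk is therefore at least $c\,d(\log m)/m$. ∎

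**Proof of Corollary 4.1.** If $d\ge C\log(1/\varepsilon)$ and $\varepsilon$ is small, every $m\le(d/\varepsilon)\log(1/\varepsilon)$ satisfies $d\ge60\log m$. Both assertions now follow by letting $J\to\infty$ in Parts 1 and 3 of Theorem 3.2 and solving for $m$. ∎

## 6 Appendix B: A table of notation

| Expression | Description |
|---|---|
| $J$, $m$ | Number of tasks, and of observations per task |
| $K$, $d$ | Bounds on the number of classes and on their VC dimension |
| $P$, $Q$ | A task, and a population of tasks |
| $\mathcal E$, $\Omega$ | A system of error sets, and its ground set |
| $L(P)$ | Infimum of the error over the class on task $P$ |
| $F_M(P)$ | Probability that $M$ observations are not realizable |
| $T$, $\bar T(P)$ | A statistic of one dataset, and its mean |
| $b_m(\mathcal E)$ | Least bias in the sense of (2.2) |
| $\mathbb H(\mathcal E)$ | The two-covariate family built from $\mathcal E$ |
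| $\mathbf R(J,m;d,K)$ | Minimax risk of selection |
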